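# Spectral convergence of weighted Dirac operators: an exact criterion and the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu and Wu proved that the eigenvalues and eigenspaces of $D\psi=\lambda A\psi$ on a closed spin $n$-manifold are continuous under weak $L^p$ convergence of the weight $A$ when $p>n$, and that this fails for $p=n$. We give a necessary and sufficient condition for spectral convergence when the weights converge merely as measures. For scalar weights the condition is explicit, in terms of densities and Jones $\beta$-numbers. At $p=n$ we determine all possible limits of the spectrum and find the sharp threshold below which continuity persists.

## 1. Introduction

Let $(M^n,g)$, $n\ge2$, be a closed connected spin manifold with spinor bundle $\Sigma$ and Dirac operator $D$. Qiu and Wu [QW1] ask under which deformations of the weight $A$ the eigenvalues and eigenspaces of
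$$D\psi=\lambda A\psi$$
remain continuous. For a positive function $A=a$, these are the Dirac eigenvalues of the metric $a^2g$.

### 1.1 Known results

The best result I know under weak convergence is [QW1, Theorem 1.1]. Suppose that $A_m$ and $A$ are positive definite a.e. and that $A_m\rightharpoonup A$ in $L^p$ for some $p>n$. Then:

- the eigenvalues converge;
- the eigenspinors approach the limiting eigenspaces in $C^\alpha$ for some $\alpha>0$, and in $H^s$ for $0<s<1$;
- the projectors onto spectral clusters converge in operator norm on $H^s$.

Examples in [QW1] show that neither $p=n$ nor $s=1$ is allowed.

The sequel [QW2] controls the whole spectrum in the arsinh metric, for uniformly positive weights converging in $W^{1,p}$. For scalar weights in $L^n$, Martynyuk [Ma] studies strongly convergent sequences and, extending Ammann [Am], the minimization of eigenvalues on locally conformally flat manifolds. For the Laplacian and its powers on $\mathbb R^n$, bubble decompositions of Birman–Schwinger spectra appear in [FGL, LZ].

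### 1.2 Setting

As in [QW1], we regard $\Sigma$ as a real bundle and measure endomorphisms in the operator norm. Let $\mathcal H=\ker D$, and let $G$ be the Green operator of $D$, with kernel $G(x,y)$.

A *weight* is a finite measure $A$ without atoms, with values in the nonnegative symmetric endomorphisms of $\Sigma$. An integrable field $A$ is identified with $A\,dv$. Put
$$\mu_A=\operatorname{tr}A,\qquad \theta_A(x,t)=t^{1-n}\mu_A(B(x,t)),\qquad \|f\|_A^2=\int\langle dA\,f,f\rangle .$$
Let $L^2(A)$ be the corresponding Hilbert space. Continuous sections are dense in it. For a kernel $k$ write
$$k_Af(x)=\int k(x,y)\,dA(y)f(y).$$

Call $A$ *nondegenerate* if $\|\cdot\|_A$ is a norm on $\mathcal H$. This holds if $A$ is positive definite a.e. Let $P_A$ be the orthogonal projection of $L^2(A)$ onto $\mathcal H$, and let $Q_A=I-P_A$.

Call $A$ *admissible* if there is a compact self-adjoint operator $T_A$ on $L^2(A)$ whose kernel off the diagonal is $G$. This means that $\eta T_A\zeta=(\eta G\zeta)_A$ whenever $\eta,\zeta\in C(M)$ have disjoint supports. Section 2 shows that $T_A$ is unique and that every $A\in L^n$ is admissible, with $T_A=G_A$.

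For a compact self-adjoint operator $S$, list the positive eigenvalues as $\kappa_1(S)\ge\kappa_2(S)\ge\cdots$ and the negative ones as $\kappa_{-1}(S)\le\kappa_{-2}(S)\le\cdots$. Count multiplicities, and pad finite lists with zeros. For admissible nondegenerate $A$ define
$$K_A=Q_AT_AQ_A,\qquad \lambda_k(A)=1/\kappa_k(K_A),$$
with $\lambda_k(A)=\operatorname{sgn}(k)\infty$ if $\kappa_k(K_A)=0$. If $f=\lambda K_Af$ and $\|f\|_A=1$, the associated *normalized eigenspinor* is
$$\psi=\lambda\big(G(Af)-P_AT_Af\big).\tag{1}$$
It solves $D\psi=\lambda Af$.

For $A\in L^n$ we have $\psi=f$ in $L^2(A)$. Conversely, an $H^{1/2}$ solution of $D\psi=\lambda A\psi$ with $\lambda\neq0$ is $A$-orthogonal to $\mathcal H$ and satisfies $\psi=\lambda K_A\psi$. So these definitions extend those of [QW1].

**Standing assumption.** *The $A_m$ are admissible weights converging weak-\* as measures to a nondegenerate weight $A$.*

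Then $A_m$ is nondegenerate for large $m$. We abbreviate $T_m=T_{A_m}$, and similarly $K_m,P_m,Q_m,\mu_m$. The property to be characterized is
$$A\text{ is admissible and }\lambda_k(A_m)\to\lambda_k(A)\text{ for all }k\ne0.\tag{S}$$

We say that *eigenspinors converge in $X$ at $\lambda\in\mathbb R$* if, along any subsequence, normalized eigenspinors of $A_m$ whose eigenvalues tend to $\lambda$ have a further subsequence converging in $X$ to a normalized $\lambda$-eigenspinor of $A$. We omit "at $\lambda$" when this holds for every eigenvalue of $A$.

### 1.3 New results

Put $\omega_A(x,r)=\|1_{B(x,r)}T_A1_{B(x,r)}\|$.

**Theorem A.** *Property (S) holds if and only if*
$$\lim_{r\to0}\limsup_{m\to\infty}\omega_{A_m}(x,r)=0\quad\text{for every }x\in M.\tag{$\omega$}$$
*In that case eigenspinors converge in $L^q$ for $1\le q<n/(n-1)$.*

This criterion can be made geometric. For a finite measure $\mu$ on $\mathbb R^n$ put $\theta_\mu(X,t)=t^{1-n}\mu(B(X,t))$ and
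$$\beta_\mu(X,t)^2=\inf_H\ t^{1-n}\int_{B(X,t)}\Big(\frac{\operatorname{dist}(Y,H)}{t}\Big)^2d\mu(Y),$$
where $H$ runs over affine hyperplanes. Define
$$\mathcal J(\mu)=\sup_{X,t}\theta_\mu(X,t)+\sup_B\Big(\frac1{\mu(B)}\int_B\int_0^{\operatorname{rad}B}\beta_\mu(X,t)^2\,\theta_\mu(X,t)\,\frac{dt}t\,d\mu(X)\Big)^{1/2},$$
where $B$ runs over balls of positive measure. Let $\mu_m^{x,r}$ be the restriction of $\mu_m$ to $B(x,r)$, read in normal coordinates at $x$.

Call the sequence *quasi-scalar* if $A_m\ge c\,(\operatorname{tr}A_m)\mathrm{Id}$ for a fixed $c>0$. Every sequence of scalar weights is quasi-scalar.

**Theorem B.** *Suppose each $A_m$ belongs to $L^n$, with no bound assumed on the norms. If*
$$\lim_{r\to0}\limsup_{m\to\infty}\mathcal J(\mu_m^{x,r})=0\quad\text{for every }x\in M,\tag{$\beta$}$$
*then (S) holds. For quasi-scalar sequences, $(\beta)$ is also necessary for (S).*

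For the critical exponent, let $G_0(Z)=-\gamma(Z)/(|S^{n-1}|\,|Z|^n)$ be the Euclidean Green kernel, where $\gamma$ is Clifford multiplication. A *bubble* is a nonzero field $W\in L^n(\mathbb R^n)$ of nonnegative symmetric endomorphisms. Put $T_W=(G_0)_W$. The reciprocals of its nonzero eigenvalues are the eigenvalues of $D\psi=\lambda W\psi$ in $L^{2n/(n-1)}(\mathbb R^n)$.

**Theorem C.** *Let $A_m\rightharpoonup A$ in $L^n$, and let $|A_m|^n dv\to\nu$ weak-\*. After passing to a subsequence, there is an at most countable, possibly empty, family of points $x_j\in M$ and bubbles $W_j$ such that*
$$\sum_j\|W_j\|_n^n\,\delta_{x_j}\le\nu\tag{2}$$
*and, uniformly in $k$,*
$$\frac1{\lambda_k(A_m)}\longrightarrow\kappa_k\Big(K_A\oplus\bigoplus_jT_{W_j}\Big).\tag{3}$$
*Eigenspinors converge in $H^{1/2}$ at every eigenvalue of $A$ that is not an eigenvalue of any $W_j$.*

*Conversely, take any nondegenerate weight $A\in L^n$, any points $x_j$, and any bubbles with $\sum_j\|W_j\|_n^n<\infty$. Then (3) holds for some sequence $A_m\rightharpoonup A$ in $L^n$ with $\nu=|A|^ndv+\sum_j\|W_j\|_n^n\delta_{x_j}$.*

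Thus the limiting spectrum is the union, with multiplicity, of the spectra of $A$ and of the bubbles. Put $\Lambda_n=\frac n2|S^n|^{1/n}$.

**Corollary D.** *Let $A_m\rightharpoonup A$ in $L^n$ and $|A_m|^ndv\to\nu$, and put $\nu_*=\max_x\nu(\{x\})$.*

*(a) For every $k\neq0$,*
$$\min\{|\lambda_k(A)|,\ \Lambda_n\nu_*^{-1/n}\}\le\liminf_m|\lambda_k(A_m)|\le\limsup_m|\lambda_k(A_m)|\le|\lambda_k(A)|.$$
*In particular, $\lambda_k(A_m)\to\lambda_k(A)$ whenever $|\lambda_k(A)|\le\Lambda_n\nu_*^{-1/n}$. For every $M$, $A$, $k$ and prescribed $\nu_*>0$, some sequence attains the lower bound.*

*(b) Property (S) holds if*
$$\lim_{r\to0}\limsup_{m\to\infty}\sup_{x\in M,\ t\le r}\theta_{A_m}(x,t)=0.\tag{$\theta$}$$
*For quasi-scalar sequences, $(\theta)$ is also necessary.*

**Theorem E.** *(a) Suppose $A_m\rightharpoonup A$ in $L^n$ and $(\theta)$ holds, and let $0<s<1$. Then eigenspinors converge in $H^s$. For each eigenvalue $\lambda$ of $A$, the cluster projectors*
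$$\Pi_mu=\sum_{k:\,\lambda_k(A)=\lambda}\langle u,\psi_{k,m}\rangle_{A_m}\psi_{k,m}$$
*converge in operator norm on $H^s$ to the eigenprojector of $A$. Here the $\psi_{k,m}$ are orthonormal eigenspinors for $\lambda_k(A_m)$.*

*(b) Suppose instead only that $\mu_m(B(x,t))\le Ct^{n-1+\varepsilon}$ for all $m,x,t$, where $0<\varepsilon<1$. Then (S) holds, and eigenspinors converge in $C^\alpha$ for all $\alpha<\varepsilon$.*

A sequence converging weakly in $L^p$, $n<p<\infty$, satisfies both hypotheses, with $\varepsilon=1-n/p$. So these results contain all three parts of [QW1, Theorem 1.1]. Boundary problems are not treated here.

Theorem B relies on the theorem of Dąbrowski and Tolsa [DT] stated in Section 4. The other theorems and Corollary D do not use it. The related question of compactness of the Cauchy and Riesz transforms for a single measure was studied by Puliatti [Pu].

## 2. Preliminaries

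### The Green kernel

The operator $G$ is a classical pseudodifferential operator of order $-1$ with odd principal symbol. We use the following standard consequences [Ta, Ch. 7]. The kernel is symmetric and smooth off the diagonal, with
$$|G(x,y)|\le Cd(x,y)^{1-n},\qquad|\nabla_xG(x,y)|\le Cd(x,y)^{-n}.\tag{4}$$
In normal coordinates and an orthonormal trivialization,
$$G(X,Y)=\Gamma(X,X-Y)+O(|X-Y|^{3/2-n}).\tag{5}$$
Here $\Gamma(X,Z)$ is smooth for $Z\ne0$, is odd and homogeneous of degree $1-n$ in $Z$, and satisfies $\Gamma(0,\cdot)=G_0$.

### Elementary bounds

Cauchy–Schwarz gives
$$|Af|(E)\le\mu_A(E)^{1/2}\|f\|_A,\qquad\|1_Ek_A1_F\|\le\|k\|_\infty\,\mu_A(E)^{1/2}\mu_A(F)^{1/2}.\tag{6}$$
For $A\in L^n$, Hölder's inequality gives
$$\|Af\|_{\frac{2n}{n+1}}\le\|A\|_n^{1/2}\|f\|_A,\qquad\|u\|_A\le\|A\|_n^{1/2}\|u\|_{\frac{2n}{n-1}},\qquad\theta_A(x,t)\le C\|A\|_{L^n(B(x,t))}.\tag{7}$$
By the Hardy–Littlewood–Sobolev (HLS) inequality, a kernel with $|k|\le d^{1-n}$ therefore defines $k_A$ by an absolutely convergent integral, and $\|k_A\|\le C\|A\|_n$.

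For weights in $L^n$ we have the monotonicity property
$$A\le A'\ \Longrightarrow\ \|1_EG_A1_E\|\le\|1_EG_{A'}1_E\|.\tag{8}$$
Indeed, the left side is the $L^2$ operator norm of $1_EA^{1/2}GA^{1/2}1_E$, and $A^{1/2}=FA'^{1/2}$ for a measurable field $F$ with $|F|\le1$. The same holds for $G_0$ on $\mathbb R^n$.

For compact self-adjoint operators, possibly on different spaces, put
$$\operatorname{sd}(S,S')=\sup_k|\kappa_k(S)-\kappa_k(S')|.$$
On a common space, min–max gives $\operatorname{sd}(S,S')\le\|S-S'\|$. Diagonalizing then gives $\operatorname{sd}(\bigoplus S_j,\bigoplus S_j')\le\sup_j\operatorname{sd}(S_j,S_j')$. Since $|\kappa_{\pm k}|$ decreases to $0$, property (S) implies $\operatorname{sd}(K_m,K_A)\to0$.

### Localization

For $\delta>0$ choose finitely many balls $U_i$ of radius $\delta$, with overlap at most $N=N(M,g)$. Choose continuous functions $0\le\eta_i,\zeta_i\le1$ supported in $U_i$, with $\sum\eta_i=1$ and $\zeta_i=1$ near $\operatorname{supp}\eta_i$. For a bounded operator $S$ on $L^2(A)$ put
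$$\mathcal L_\delta S=\tfrac12\sum_i(\eta_iS\zeta_i+\zeta_iS\eta_i).$$
By Cauchy–Schwarz, $\|\mathcal L_\delta S\|\le N\max_i\|1_{U_i}S1_{U_i}\|$.

The function
$$\chi_\delta(x,y)=\tfrac12\sum_i\big[\eta_i(x)(1-\zeta_i(y))+(1-\zeta_i(x))\eta_i(y)\big]$$
takes values in $[0,1]$, vanishes near the diagonal, and equals $1$ where $d(x,y)\ge2\delta$. So $G^\delta=\chi_\delta G$ is a continuous symmetric kernel, and $G^\delta_A$ is compact.

If $T$ is any bounded operator with kernel $G$ off the diagonal, then
$$T-G_A^\delta=\mathcal L_\delta T,\qquad\|T-G^\delta_A\|\le N\sup_x\|1_{B(x,\delta)}T1_{B(x,\delta)}\|.\tag{9}$$
If $T$ is compact, the right side tends to $0$ as $\delta\to0$, because $A$ has no atoms. Hence $T_A=\lim G_A^\delta$ in norm, and $T_A$ is unique.

If $A\in L^n$ and $T=G_A$, the right side is at most $C\sup_x\|A\|_{L^n(B(x,\delta))}$, which tends to $0$. Hence such an $A$ is admissible.

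### Varying Hilbert spaces

Put $\alpha_m(r)=\sup_x\mu_m(B(x,r))$. Since $M$ is compact and $A$ has no atoms,
$$\lim_{r\to0}\limsup_m\alpha_m(r)=0.\tag{10}$$
The Gram matrices in $L^2(A_m)$ of a fixed basis of $\mathcal H$ converge to a positive definite matrix. Hence, for large $m$,
$$\|1_EP_m\|=\|P_m1_E\|\le C\mu_m(E)^{1/2}.\tag{11}$$

Following Kuwae and Shioya [KS], say that $f_m\in L^2(A_m)$ converges *strongly* to $f\in L^2(A)$ if, for each $\varepsilon>0$, some continuous section $u$ satisfies
$$\|f-u\|_A<\varepsilon,\qquad\limsup_m\|f_m-u\|_{A_m}<\varepsilon.$$
By a diagonal argument, every $f$ is a strong limit. Approximating by continuous sections shows that inner products of strongly convergent sequences converge. It also shows that if $f_m\to f$ strongly, then:

- $A_mf_m\to Af$ weak-\*;
- $P_mf_m\to P_Af$ in $\mathcal H$, so $Q_mf_m\to Q_Af$ strongly;
- $\|1_{E_m}f_m\|_{A_m}\to0$ whenever $\mu_m(E_m)\to0$.

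**Lemma 1.** *If continuous symmetric kernels $k_m$ converge uniformly to $k$, then*
$$\operatorname{sd}\big((k_m)_{A_m},k_A\big)\to0,\qquad\operatorname{sd}\big(Q_m(k_m)_{A_m}Q_m,\ Q_Ak_AQ_A\big)\to0.$$
*The first assertion also holds for weak-\* convergent weights on a closed Euclidean ball.*

*Proof.* By (6) and the Stone–Weierstrass theorem, it suffices to treat $k_m=k=\sum_{i,j=1}^lc_{ij}u_i(x)\otimes u_j(y)$, with $u_i$ continuous and $c$ symmetric. The operator is then $V_mcV_m^*$, where $V_m$ sends the $i$-th basis vector of $\mathbb R^l$ to $u_i$, respectively to $Q_mu_i$. Its nonzero eigenvalues are those of the matrix $(V_m^*V_m)^{1/2}c\,(V_m^*V_m)^{1/2}$. The Gram matrices $V_m^*V_m$ converge to the corresponding matrix for $A$. ∎

## 3. Proof of Theorem A

The key point is that convergence of the spectra to *any* discrete limit forces strong convergence of the operators.

**Lemma 2.** *Suppose $A$ is admissible and $\operatorname{sd}(K_m,K_\infty)\to0$ for some compact self-adjoint operator $K_\infty$.*

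*(i) The norms $\|T_m\|$ are bounded. If $f_m\to f$ strongly, then $T_mf_m\to T_Af$ and $K_mf_m\to K_Af$ strongly.*

*(ii) Let $\kappa\ne0$ be an eigenvalue of $K_A$ that has the same multiplicity for $K_\infty$. Then unit eigenvectors of $K_m$ whose eigenvalues tend to $\kappa$ have a subsequence converging strongly to a unit vector in $\ker(K_A-\kappa)$.*

*Proof.* (i) We have
$$T_m-K_m=P_mT_m+Q_mT_mP_m.\tag{12}$$
By (9), (11) and (12),
$$\|T_m\|\le\|G^\delta_{A_m}\|+N\|K_m\|+C\alpha_m(\delta)^{1/2}\|T_m\|.$$
By (10), we can fix $\delta$ so that the last term is absorbed for large $m$. Thus $\|T_m\|$ is bounded.

Fix $\varepsilon>0$. The number of eigenvalues of $K_m$ outside $[-\varepsilon,\varepsilon]$ is bounded in $m$, and the operator (12) has rank at most $2\dim\mathcal H$. So $T_m$ is the sum of an operator of norm at most $\varepsilon$ and of at most $R_\varepsilon$ rank-one operators of bounded norm.

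Let $S=\langle\cdot,e\rangle e'$, let $e,e',v$ be unit vectors of $L^2(A_m)$, and let $u$ be continuous. Then
$$|\langle(\mathcal L_\delta S)u,v\rangle|\le\sum_i\|1_{U_i}u\|\,\|1_{U_i}e\|\,\|1_{U_i}e'\|\le N\|u\|_\infty\alpha_m(\delta)^{1/2}.$$
By (9), it follows that
$$\|(T_m-G^\delta_{A_m})u\|_{A_m}\le N\varepsilon\|u\|_{A_m}+CR_\varepsilon\|u\|_\infty\alpha_m(\delta)^{1/2}.$$
The right side tends to $0$ if we let $m\to\infty$, then $\delta\to0$, then $\varepsilon\to0$.

For fixed $\delta$, the sections $G^\delta_{A_m}u$ converge uniformly to the continuous section $G_A^\delta u$. Also $G^\delta_Au\to T_Au$ as $\delta\to0$. Hence $T_mu\to T_Au$ strongly. The uniform bound on $\|T_m\|$ extends this to all strongly convergent sequences. The assertion for $K_m=Q_mT_mQ_m$ follows.

(ii) Let $e_1,\dots,e_h$ be an orthonormal basis of $\ker(K_A-\kappa)$, and choose $e_{i,m}\to e_i$ strongly. By (i), $\|(K_m-\kappa)e_{i,m}\|\to0$.

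Let $E_m$ be the spectral projection of $K_m$ for a small fixed interval around $\kappa$. The spectral theorem gives $\|(I-E_m)e_{i,m}\|\to0$. By hypothesis, $E_m$ has rank $h$ for large $m$. So the vectors $E_me_{i,m}$ form an asymptotically orthonormal basis of its range, and they converge strongly to the $e_i$. Expand the given eigenvectors in this basis and pass to a subsequence along which the coefficients converge. ∎

We now prove the theorem. By compactness of $M$, condition $(\omega)$ is equivalent to
$$e(r):=\limsup_m\sup_x\omega_{A_m}(x,r)\to0\quad\text{as }r\to0.$$

**Sufficiency.** Lemma 1 and (9) give
$$\|G_A^\delta-G_A^{\delta'}\|=\lim_m\|G_{A_m}^\delta-G_{A_m}^{\delta'}\|\le Ne(\delta)+Ne(\delta').$$
So $G^\delta_A$ converges in norm. Its limit is compact and self-adjoint, and has kernel $G$ off the diagonal. Thus $A$ is admissible. By Lemma 1 again,
$$\limsup_m\operatorname{sd}(K_m,K_A)\le Ne(\delta)+\|T_A-G_A^\delta\|.$$
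Letting $\delta\to0$ gives (S).

**Necessity.** Assume (S). Then Lemma 2 applies with $K_\infty=K_A$.

Suppose $(\omega)$ fails. Along a subsequence there are unit vectors $g_m$, supported in balls of radii tending to $0$, with $\langle T_mg_m,g_m\rangle\to c\ne0$. We take $c>0$; otherwise use negative indices below. By (10) and (11), $\|P_mg_m\|\to0$, so $\langle K_mg_m,g_m\rangle\to c$.

Let $k\ge0$ be the number of eigenvalues of $K_A$ in $[c,\infty)$. Take corresponding orthonormal eigenvectors $e_1,\dots,e_k$, and choose $e_{i,m}\to e_i$ strongly. Both $e_{i,m}$ and $K_me_{i,m}$ converge strongly, so both are asymptotically orthogonal to $g_m$.

The Gram matrix of $e_{1,m},\dots,e_{k,m},g_m$ therefore tends to the identity. The matrix of the quadratic form of $K_m$ on these vectors tends to $\operatorname{diag}(\kappa_1(K_A),\dots,\kappa_k(K_A),c)$. By min–max,
$$\liminf_m\kappa_{k+1}(K_m)\ge c>\kappa_{k+1}(K_A),$$
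which contradicts (S).

**Eigenspinors.** By Lemma 2, the eigenvectors $f_m$ in (1) converge strongly along a subsequence to a unit eigenvector $f$, and $P_mT_mf_m\to P_AT_Af$. For $q'>n$ the map $G:L^{q'}\to C^0$ is compact. By duality, the weak-\* convergence $A_mf_m\to Af$ gives $G(A_mf_m)\to G(Af)$ in $L^q$. ∎

## 4. Proof of Theorem B

For a kernel $k$ on $\mathbb R^n\setminus\{0\}$, let $\|k\|_\mu^*$ be the supremum over $\varepsilon>0$ of the norms on $L^2(\mu)$ of the operators with kernels $k(X-Y)1_{|X-Y|>\varepsilon}$. Let $R(Z)=Z/|Z|^n$.

**Theorem** (Dąbrowski–Tolsa [DT, Theorem 1.2 and Corollary 1.4]). *Let $\mu$ be a Radon measure on $\mathbb R^n$ without atoms. With $C=C(n)$,*
$$C^{-1}\mathcal J(\mu)\le\|R\|^*_\mu\le C\mathcal J(\mu).\tag{13}$$
*If $k$ is odd and $|\nabla^jk(Z)|\le|Z|^{1-n-j}$ for $j=0,1,2$, then*
$$\|k\|_\mu^*\le C\|R\|^*_\mu.\tag{14}$$

The planar case is due to Azzam and Tolsa [AT], and the upper bounds in terms of $\mathcal J$ to Girela-Sarrión [GS]. We transfer the result to $M$ by freezing coefficients, as is done for layer potentials in [MMPT].

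**Proposition 3.** *For each $x\in M$ there is $r_0>0$ with the following property. Let $0\le a\in L^n(M)$ and $r\le r_0$, and let $\mu$ be $a\,dv|_{B(x,r)}$ in normal coordinates at $x$. Then, with $C=C(n)$,*
$$C^{-1}\mathcal J(\mu)\le\omega_{a\,\mathrm{Id}}(x,r)\le C\mathcal J(\mu).$$

*Proof.* Let $R_j$ be the operator on $L^2(\mu)$ with kernel $(X_j-Y_j)/|X-Y|^n$, and put $\rho=\max_j\|R_j\|$. By HLS, all integrals below converge absolutely and $\rho<\infty$. By dominated convergence, the norm of each untruncated operator is at most the supremum of the norms of its truncations.

*Step 1: $\rho$ is comparable to $\mathcal J(\mu)$.* Let $B$ be a ball with centre $X^0$ and radius $t$. The sum of commutators
$$\sum_j\,[X_j-X_j^0,\ 1_BR_j1_B]$$
has norm at most $2nt\rho$, and its kernel on $B\times B$ is $|X-Y|^{2-n}$. Testing on $1_B$ gives $(2t)^{2-n}\mu(B)\le2nt\rho$. Hence
$$\sup\theta_\mu\le C\rho.\tag{15}$$

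Partition $\mathbb R^n$ into cubes $I$ of side $\varepsilon$. The operator $R_j-\sum_I1_IR_j1_{3I}$ has norm at most $(1+3^{n/2})\rho$. Its kernel differs from the $\varepsilon$-truncated kernel by at most $\varepsilon^{1-n}1_{|X-Y|\le2\sqrt n\varepsilon}$. Schur's test and (15) give $\|R\|_\mu^*\le C\rho$. Now apply (13).

*Step 2: $\|(G_0)_\mu\|$ is comparable to $\rho$.* Up to a constant factor, $(G_0)_\mu$ equals $\mathcal C=\sum_j\gamma(e_j)R_j$. The Clifford relations give $\gamma(e_j)\mathcal C+\mathcal C\gamma(e_j)=-2R_j$. Thus $\rho\le\|\mathcal C\|\le n\rho$.

*Step 3: the error is small.* Write $\Gamma(X,Z)-G_0(Z)=\sum_iX_i\Gamma_i(X,Z)$, with $\Gamma_i$ smooth for $Z\neq0$. Multiply $\Gamma_i$ by a fixed cutoff in $X$ equal to $1$ near $0$, and expand in a Fourier series in $X$. The coefficients are odd kernels, homogeneous of degree $1-n$, with summable $C^2(S^{n-1})$ norms.

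Since $|X_i|\le r$ on the support of $\mu$, (14) bounds the contribution of $\Gamma-G_0$ by $Cr\rho$. By Schur's test and (15), the remainder in (5) contributes at most $Cr^{1/2}\rho$. Hence
$$\|G_\mu-(G_0)_\mu\|\le C(M,g)\,r^{1/2}\rho.$$
For small $r$, Steps 1 and 2 give the claim. ∎

To prove Theorem B, put $a_m=\operatorname{tr}A_m$. By Proposition 3, $(\beta)$ is equivalent to $(\omega)$ for the weights $a_m\mathrm{Id}$. By (8), $\omega_{A_m}\le\omega_{a_m\mathrm{Id}}$. In the quasi-scalar case we also have $\omega_{A_m}\ge c\,\omega_{a_m\mathrm{Id}}$. Theorem A finishes the proof. ∎

## 5. The critical exponent

### 5.1 Two lemmas

The first lemma is a localized form of the argument of Hedberg [He] and Adams [Ad]. It holds on $M$ and on $\mathbb R^n$.

**Lemma 4.** *Let $A\in L^n$ and $|k|\le d^{1-n}$. Suppose that $k(x,y)=0$ unless $\theta_A(x,2d(x,y))\le\varepsilon$. Then*
$$\|k_A\|_{L^2(A)\to L^2(A)}\le C\varepsilon^{1/(n+1)},\qquad\|k_A\|_{L^q\to L^q}\le C\varepsilon^\sigma\quad\Big(\frac n{n-1}<q<\infty\Big).$$
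*Here $\sigma=\sigma(n,q)>0$, and $C$ depends on $A$ only through an upper bound for $\|A\|_n$.*

*Proof.* In the first case set $q=2n/(n-1)$. Put
$$\frac1p=\frac1q+\frac1n,\qquad\tau=1-\frac n{q(n-1)}.$$
Let $f$ have norm one in the relevant space, and let $h=|Af|$. Then $p>1$ and $\|h\|_p\le C$.

If $k(x,\cdot)$ does not vanish identically on $\{t/2\le d(x,y)<t\}$, then $\mu_A(B(x,t))\le\varepsilon(2t)^{n-1}$. It follows that
$$t^{1-n}\int_{B(x,t)}h\le C\varepsilon^\tau t^{-n/q}.$$
In the first case this is (6), with $\tau=1/2$. In the second it follows from Hölder's inequality and $\|A\|_{L^{q'}(B)}\le\|A\|_{L^1(B)}^\tau\|A\|_n^{1-\tau}$.

The same quantity is also at most $Ct\,\mathcal Mh(x)$, where $\mathcal M$ is the maximal operator. Summing the smaller of the two bounds over dyadic $t$ gives
$$|k_Af(x)|\le C\varepsilon^{\tau q/(q+n)}\,\mathcal Mh(x)^{p/q}.$$
The maximal theorem bounds the $L^q$ norm of the right side. In the first case, conclude with (7). ∎

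If $W\in L^n(\mathbb R^n)$, then
$$\theta_W(X,t)\to0\quad\text{as }\ t+t^{-1}+|X|\to\infty.\tag{16}$$
This is clear for bounded $W$ of compact support, and it follows in general from (7) by density.

For $L\ge1$ choose a continuous symmetric function $0\le w_L\le1$ on $\mathbb R^n\times\mathbb R^n$ such that:

- $w_L=1$ on $\{|X|,|Y|\le L,\ |X-Y|\ge1/L\}$;
- $w_L$ is supported in $\{|X|,|Y|\le2L,\ |X-Y|\ge1/(2L)\}$.

By (16) and Lemma 4,
$$\|T_W-(w_LG_0)_W\|\to0\quad\text{as }L\to\infty.\tag{17}$$
In particular, $T_W$ is compact.

**Lemma 5.** *Let $S_m^0,\dots,S_m^J$ be uniformly bounded compact self-adjoint operators on a Hilbert space $H_m$. If $\|S^i_mS^j_m\|\to0$ for $i\ne j$, then $\operatorname{sd}(\sum_jS^j_m,\bigoplus_jS^j_m)\to0$.*

*Proof.* Fix $\tau>0$, and let $E_m^j$ be the spectral projection of $S_m^j$ for $\{|t|>\tau\}$. For $i\ne j$,
$$\|E_m^iE_m^j\|\le\tau^{-2}\|S_m^iS_m^j\|\to0.$$
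So the sum map $V_m:\bigoplus_j\operatorname{ran}E_m^j\to H_m$ satisfies $\|V_m^*V_m-I\|\to0$. It therefore differs by $o(1)$ from the isometry $V_m(V_m^*V_m)^{-1/2}$. Since
$$\sum_jS_m^jE_m^j=V_m\Big(\bigoplus_jS_m^jE_m^j\Big)V_m^*,$$
the upper limit of the distance in question is at most $(J+2)\tau$. Let $\tau\to0$. ∎

### 5.2 Proof of Theorem C

**Step 1: extraction of the bubbles.** We use scales and centres as in Gérard's profile decomposition [Gé]. On $M\times(0,1+2\operatorname{diam}M]$ define the separation
$$s\big((x,r),(y,t)\big)=\frac rt+\frac tr+\frac{d(x,y)}{\min(r,t)}.$$
A *frame* is a sequence $z_m=(x_m,r_m)$. Two frames are *orthogonal* if their separation tends to infinity. Having bounded separation is an equivalence relation on frames.

Start with a constant frame $z^0_m=(x_0,1)$. A frame is orthogonal to it exactly when $r_m\to0$. Given pairwise orthogonal frames $z^0,\dots,z^J$, put
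$$\varepsilon_J=\lim_{L\to\infty}\limsup_m\ \sup\{\theta_{A_m}(z):\ s(z,z_m^j)\ge L\text{ for }0\le j\le J\}.$$
This number is finite by (7), and it cannot increase on passing to a subsequence.

If $\varepsilon_J=0$, stop. Otherwise put $j=J+1$. Along a subsequence there is a frame $z^j_m=(x_m^j,r_m^j)$, orthogonal to the previous ones, with $\theta_{A_m}(z_m^j)\to\varepsilon_J$. We may assume that $x_m^j\to x_j$ and that all ratios $r^i_m/r^j_m$ converge in $[0,\infty]$.

In normal coordinates at $x_j$ put $\Phi_m^j(X)=x_m^j+r_m^jX$, and trivialize $\Sigma$ as in (5). By scale invariance of the $L^n$ norm, we may assume
$$r_m^j\,A_m\circ\Phi_m^j\rightharpoonup W_j\quad\text{in }L^n_{\rm loc}(\mathbb R^n).\tag{18}$$
Then $\int_{|X|<2}\operatorname{tr}W_j\ge\varepsilon_J$, so
$$\varepsilon_J\le C\|W_{J+1}\|_n.\tag{19}$$
If the process never stops, take a diagonal subsequence.

To prove (2), fix $J$ and $L$. For $1\le j\le J$, remove from $\Phi_m^j(B(0,L))$ all the sets $\Phi^i_m(B(0,L))$ with $1\le i\le J$ and $r_m^i/r_m^j\to0$. By orthogonality, the resulting sets are pairwise disjoint for large $m$.

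In the $j$-th rescaled coordinates the removed part has measure tending to $0$, so its removal does not change the weak limit (18). Weak lower semicontinuity gives, for all $x\in M$ and $r>0$,
$$\sum_{j\le J,\ x_j=x}\ \int_{B(0,L)}|W_j|^n\le\nu\big(\overline{B(x,r)}\big).$$
Letting $r\to0$ and $L,J\to\infty$ proves (2).

If there are infinitely many bubbles, (2) gives $\|W_j\|_n\to0$. Hence $\|T_{W_j}\|\to0$, and $\varepsilon_J\to0$ by (19). In all cases $K_\infty=K_A\oplus\bigoplus_jT_{W_j}$ is compact.

**Step 2: decomposition of the kernel.** Fix $\varepsilon>0$. Choose $J$ such that $\varepsilon_J<\varepsilon$ and $\|T_{W_j}\|<\varepsilon$ for all $j>J$. For large $L$ put $w_m^0=\chi_{1/L}$. For $1\le j\le J$ define
$$w_m^j(\Phi_m^jX,\Phi_m^jY)=w_L(X,Y),$$
extended by zero.

On the support of $w_m^j$, the pair $(x,d(x,y))$ has bounded separation from $z_m^j$. So these supports are pairwise disjoint for large $m$.

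By the definition of $\varepsilon_J$, there is $L_0$ with the following property for large $m$: if $\theta_{A_m}(x,2d(x,y))>\varepsilon$, then $(x,2d(x,y))$ has separation less than $L_0$ from some $z^j_m$ with $j\le J$. When $L$ is large compared with $L_0$, this forces $w^j_m(x,y)=1$.

Lemma 4 therefore applies to a fixed multiple of $(1-\sum_jw_m^j)G$. With $S_m^j=(w_m^jG)_{A_m}$, we get for large $m$
$$\Big\|T_m-\sum_{j=0}^JS_m^j\Big\|\le C\varepsilon^{1/(n+1)},\tag{20}$$
where $C$ is independent of $J$ and $L$.

**Step 3: the pieces decouple.** Put $\Omega_m^0=M$, and $\Omega_m^j=\Phi_m^j(\overline{B(0,2L)})$ for $j\ge1$. The kernel of $S_m^j$ is supported in $\Omega_m^j\times\Omega_m^j$ and bounded by $C_L(r_m^j)^{1-n}$. By (7), $\mu_m(\Omega_m^j)\le C_L(r_m^j)^{n-1}$. So (6) gives $\|S_m^j\|\le C_L$ and
$$\|S_m^iS_m^j\|\le C_L\big[(r_m^j)^{1-n}\mu_m(\Omega_m^i\cap\Omega_m^j)\big]^{1/2}.$$

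Let $i\neq j$. If $r_m^i/r_m^j\to0$, the right side tends to $0$. If the ratio tends to infinity, take adjoints. If the scales are comparable, orthogonality makes the two sets disjoint for large $m$. In every case $\|S_m^iS_m^j\|\to0$.

By (11), $\|P_mS_m^j\|\to0$ for $j\ge1$. Hence Lemma 5 applies to the operators $Q_mS_m^0Q_m,S_m^1,\dots,S_m^J$. By (20), their sum is within $C\varepsilon^{1/(n+1)}+o(1)$ of $K_m$.

**Step 4: the limit of each piece.** Lemma 1 gives $\operatorname{sd}(Q_mS_m^0Q_m,\ Q_AG_A^{1/L}Q_A)\to0$.

For $j\ge1$, rescaling identifies $S_m^j$, up to a zero summand, with the operator on $\overline{B(0,2L)}$ whose weight and kernel are
$$(r_m^j)^{1-n}(\Phi_m^j)^*(A_m\,dv),\qquad(r_m^j)^{n-1}\,w_L(X,Y)\,G(\Phi_m^jX,\Phi_m^jY).$$
The weights converge weak-\* to $W_j$ by (18). The kernels converge uniformly to $w_LG_0$ by (5). Lemma 1 gives $\operatorname{sd}(S_m^j,(w_LG_0)_{W_j})\to0$.

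Combine these facts and let $L\to\infty$, using (17). We obtain
$$\limsup_m\operatorname{sd}(K_m,K_\infty)\le C\varepsilon^{1/(n+1)}+\varepsilon.$$
Since $\varepsilon$ is arbitrary, (3) follows.

**Step 5: eigenspinors.** Let $\lambda$ be an eigenvalue of $A$ but of no $W_j$. By Lemma 2, the corresponding eigenvectors satisfy $f_m\to f$ strongly along a subsequence, and $P_mT_mf_m\to P_AT_Af$.

For continuous $u$, (7) and the Sobolev embedding give
$$\|A_m(f_m-u)\|_{H^{-1/2}}\le C\|f_m-u\|_{A_m},$$
and likewise for $A$ and $f$. Also $A_mu\to Au$ in $H^{-1/2}$, because $L^n$ embeds compactly in that space. Hence $A_mf_m\to Af$ in $H^{-1/2}$, and (1) gives convergence in $H^{1/2}$.

**Step 6: the converse.** For $j\le m$ choose distinct points $x_m^j$ with $d(x_m^j,x_j)\le1/m$. Choose a common scale $r_m$ so small that the sets $\Phi_m^j(B(0,m))$ are disjoint, with diameters and total volume at most $1/m$. Put
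$$A_m=A+\sum_{j\le m}r_m^{-1}\,(W_j1_{B(0,m)})\circ(\Phi_m^j)^{-1}.$$

The added term is bounded in $L^n$, and the volume of its support tends to $0$. So $A_m\rightharpoonup A$, and a change of variables gives the stated $\nu$. The frames $(x_m^j,r_m)$ are pairwise orthogonal and satisfy (18). By (7) and (16),
$$\varepsilon_J\le C\Big(\sum_{j>J}\|W_j\|_n^n\Big)^{1/n}.$$
Steps 2–4 therefore apply and give (3). ∎

### 5.3 Proof of Corollary D

(a) We first show that every bubble satisfies
$$\|T_W\|\le\|W\|_n/\Lambda_n.\tag{21}$$
By (8) we may replace $W$ by the scalar weight $b=|W|$. By HLS, the operator $b^{1/2}G_0b^{1/2}$ depends continuously on $b\in L^n$. So we may assume $b=\phi+\delta(1+|X|^2)^{-1}$, with $0\le\phi\in C_c^\infty$ and $\delta>0$.

Then $b^2dX^2$ extends to a smooth metric $\tilde g$ on $S^n$. It is conformal to the round metric and has volume $\|b\|_n^n$. By conformal covariance, multiplication by $b^{(n-1)/2}$ turns an orthonormal eigenbasis of $D_{\tilde g}$ into an orthonormal basis of $L^2(b)$ consisting of solutions of $D\psi=\lambda b\psi$ with $\psi=O(|X|^{1-n})$. By Liouville's theorem, these satisfy $\psi=\lambda T_b\psi$. So $T_b$ is unitarily equivalent to $D_{\tilde g}^{-1}$.

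The inequality of Hijazi [Hi] for $n\ge3$ and Bär [Bä] for $n=2$ states that every Dirac eigenvalue of such a metric satisfies $|\lambda|\operatorname{Vol}(\tilde g)^{1/n}\ge\Lambda_n$. This proves (21). If $b$ is a multiple of $(1+|X|^2)^{-1}$, then $\tilde g$ is round, and both numbers $\pm\|b\|_n/\Lambda_n$ are eigenvalues of $T_b$.

Now apply Theorem C to an arbitrary subsequence. By (2) and (21),
$$|\kappa_k(K_A)|\le|\kappa_k(K_\infty)|\le\max\{|\kappa_k(K_A)|,\ \nu_*^{1/n}/\Lambda_n\}.$$
This gives the stated bounds. To get equality on the right, use the converse part of Theorem C with $|k|$ round bubbles at distinct points, each with $\|W_j\|_n^n=\nu_*$.

(b) Condition $(\theta)$ says exactly that $\varepsilon_0=0$. Then there are no bubbles, and (3) gives (S).

If $(\theta)$ fails, some subsequence has a bubble $W_1$. In the quasi-scalar case, (18) gives $W_1\ge c(\operatorname{tr}W_1)\mathrm{Id}$. Since $G_0(Z)$ is invertible, the kernel $W_1(X)^{1/2}G_0(X-Y)W_1(Y)^{1/2}$ is nonzero on a set of positive measure. So $T_{W_1}\ne0$. Then some nonzero number has larger multiplicity for $K_\infty$ than for $K_A$, and (S) fails. ∎

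## 6. Proof of Theorem E

In case (a), property (S) holds by Corollary D. In case (b),
$$\sup_{m,x}\int_{B(x,r)}d(x,y)^{1-n}d\mu_m(y)\le Cr^\varepsilon.\tag{22}$$
Schur's test and (9) show that $T_m=G_{A_m}$ and $\omega_{A_m}(x,r)\le Cr^\varepsilon$. So (S) holds by Theorem A. In both cases eigenspinors converge in $L^1$, and it remains to prove compactness in the stronger norms.

Let $f_m=\lambda_mK_mf_m$, with $\|f_m\|_{A_m}=1$ and $\lambda_m$ bounded. Let $\psi_m$ be the associated eigenspinor. Then
$$f_m=\lambda_m(G-G^\delta)_{A_m}f_m+u_m,\qquad u_m=\lambda_m\big(G^\delta_{A_m}f_m-P_mT_mf_m\big).$$
For fixed $\delta$, the sections $u_m$ are uniformly bounded.

The kernel $G-G^\delta$ is bounded by $Cd^{1-n}$ and supported in $\{d\le2\delta\}$. So for small $\delta$ and large $m$, the operator $\lambda_m(G-G^\delta)_{A_m}$ has norm at most $1/2$ on $L^2(A_m)$ and on a second space $\mathcal X$:

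- in case (a), $\mathcal X=L^q$ for any fixed finite $q\ge2n/(n-1)$, by Lemma 4;
- in case (b), $\mathcal X$ is the space of bounded Borel sections, by (22).

The Neumann series converges in both spaces. Hence $f_m$ has a representative that is bounded in $\mathcal X$ uniformly in $m$.

In case (a), $A_mf_m$ is therefore bounded in $L^p$ for every $1<p<n$, and $\psi_m$ is bounded in $W^{1,p}$. For $p$ close to $n$, this space embeds compactly in $H^s$. So eigenspinors converge in $H^s$ for every $s<1$.

Along a subsequence, the spinors $\psi_{k,m}$ of a cluster converge in both $H^s$ and $H^{1-s}$. By Lemma 2, their limits form an orthonormal basis of the limiting eigenspace. Moreover, $A_m\psi_{k,m}=\lambda_k(A_m)^{-1}D\psi_{k,m}$ converges in $H^{-s}$. So $\Pi_m$ converges in operator norm on $H^s$ to the eigenprojector of $A$. The limit does not depend on the subsequence, which proves (a).

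In case (b), let $t=d(x,x')$ be small. In a local trivialization, (1) and (4) give
$$|\psi_m(x)-\psi_m(x')|\le C\int_{B(x,2t)}\big(d(x,y)^{1-n}+d(x',y)^{1-n}\big)d\mu_m(y)+Ct\int_{M\setminus B(x,2t)}d(x,y)^{-n}d\mu_m(y)+Ct.$$
The growth hypothesis bounds the right side by $Ct^\varepsilon$. Together with (22), this bounds $\psi_m$ in $C^\varepsilon$. The Arzelà–Ascoli theorem proves (b). ∎

## 7. Three examples

**1. Spectral convergence with no $L^p$ bound for $p>1$.** On a flat torus let $A_m\in L^n$ depend only on $x_1$, so that $\mu_m=\sigma_m\otimes dx'$. Suppose the weak-\* limit of $\sigma_m$ has no atoms.

Let $\mu$ be the restriction of $\mu_m$ to a small ball, and let $I$ be the projection of that ball to the $x_1$-axis. Then $\theta_\mu\le C\sigma_m(I)$. Using the hyperplane $\{Y_1=X_1\}$ gives
$$\int_0^\infty\beta_\mu(X,t)^2\frac{dt}t\le C\int_I\int_{|s-X_1|}^\infty\frac{|s-X_1|^2}{t^3}\,dt\,d\sigma_m(s)\le C\sigma_m(I).$$
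Thus $\mathcal J(\mu)\le C\sigma_m(I)$, and (S) holds by Theorem B. The limit weight may be carried by a set of Hausdorff dimension $n-1$.

**2. The $\beta$-numbers cannot be omitted from Theorem B.** Let $\rho_m$ be the uniform probability measure on the $m$-th generation of the corner Cantor set in $[0,1]^n$ with ratio $\ell=2^{-n/(n-1)}$. A cube of generation $j\le m$ has side $\ell^j$ and mass $\ell^{j(n-1)}$, so $\theta_{\rho_m}\le C$.

On such a cube the coordinates are independent, each with variance at least $c\ell^{2j}$. Hence $\beta_{\rho_m}^2\theta_{\rho_m}\ge c$ at all points of the support and all radii in $[2\sqrt n\,\ell^j,4\sqrt n\,\ell^j]$. Therefore $\mathcal J(\rho_m)\ge c\sqrt m$.

Dilate $\rho_m$ by $r_m=\ell^{m^2}$, multiply it by $m^{-1/4}r_m^{n-1}$, and place it in a flat torus. Call its density $b_m$. Then $a_m=1+b_m$ tends to $1$ strongly in every $L^p$ with $p<n$, and $(\theta)$ holds. However, (8) and Proposition 3 give $\omega_{a_m\mathrm{Id}}(0,r)\ge cm^{1/4}$ for large $m$. So (S) fails.

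**3. Necessity of $(\beta)$ and $(\theta)$ fails for general matrix weights.** Let $W=b\,v\otimes v$, where $v$ is a constant unit spinor and $0\le b\in L^n(\mathbb R^n)$ is nonzero. Since $\langle\gamma(Z)v,v\rangle=0$, we have $T_W=0$. The sequence built from this bubble in Step 6 satisfies (S), but neither $(\theta)$ nor $(\beta)$. For such weights the exact condition is the one in Theorem A.

## References

[Ad] D. R. Adams, *A note on Riesz potentials*, Duke Math. J. 42 (1975).

[Am] B. Ammann, *The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions*, Comm. Anal. Geom. 17 (2009).

[AT] J. Azzam, X. Tolsa, *Characterization of n-rectifiability in terms of Jones' square function: Part II*, Geom. Funct. Anal. 25 (2015).

[Bä] C. Bär, *Lower eigenvalue estimates for Dirac operators*, Math. Ann. 293 (1992).

[DT] D. Dąbrowski, X. Tolsa, *The measures with $L^2$-bounded Riesz transform and the Painlevé problem*, arXiv:2402.08615.

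[FGL] R. L. Frank, D. Gontier, M. Lewin, *Optimizers for the finite-rank Lieb–Thirring inequality*, arXiv:2109.05984.

[Gé] P. Gérard, *Description du défaut de compacité de l'injection de Sobolev*, ESAIM Control Optim. Calc. Var. 3 (1998).

[GS] D. Girela-Sarrión, *Geometric conditions for the $L^2$-boundedness of singular integral operators with odd kernels with respect to measures with polynomial growth in $\mathbb R^d$*, J. Anal. Math. 137 (2019).

[He] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972).

[Hi] O. Hijazi, *Première valeur propre de l'opérateur de Dirac et nombre de Yamabe*, C. R. Acad. Sci. Paris 313 (1991).

[KS] K. Kuwae, T. Shioya, *Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry*, Comm. Anal. Geom. 11 (2003).

[LZ] Z. Li, X. Zeng, *Critical optimizers for the finite-rank fractional Lieb–Thirring inequality*, arXiv:2610.41148.

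[Ma] P. Martynyuk, *Conformally critical metrics and optimal bounds for Dirac eigenvalues on spin surfaces*, arXiv:2604.14840.

[MMPT] A. Molero, M. Mourgoglou, C. Puliatti, X. Tolsa, *$L^2$-boundedness of gradients of single layer potentials for elliptic operators with coefficients of Dini mean oscillation-type*, arXiv:2112.07332.

[Pu] C. Puliatti, *Measures that define a compact Cauchy transform*, arXiv:1803.00377.

[QW1] Z. Qiu, R. Wu, *Weighted eigenvalues of Dirac operators: complete continuity and comparison*, arXiv:2508.07591.

[QW2] Z. Qiu, R. Wu, *Continuity of weighted Dirac spectra*, arXiv:2604.02195.

[Ta] M. E. Taylor, *Partial Differential Equations II*, Springer.
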